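# Positive definite functions, chordal Cayley graphs, and a Fejér–Riesz characterization of virtually free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Bakonyi and Timotin: if the Cayley graph of a symmetric subset $S$ of a group is not chordal, then some matrix-valued positive definite function on $S$ has no positive definite extension. Conversely, we remove amenability from their extension theorem for all finite $S$ and for two classes of infinite $S$. This classifies, in every group, the finite supports for which the operator Carathéodory–Fejér and Fejér–Riesz theorems hold. It follows that a finitely generated group satisfies the operator Fejér–Riesz theorem if and only if it is virtually free.

## 1. Introduction

Groups are discrete, and $H$ denotes a complex Hilbert space. A set $S\subset G$ is *symmetric* if $e\in S=S^{-1}$. The Cayley graph $\Gamma(G,S)$ joins $x\ne y$ when $x^{-1}y\in S$. A *clique* is a set of pairwise adjacent vertices. A graph is *chordal* if it has no chordless cycle of length at least four.

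For a finite set $A\subset G$ and a function $\phi$ defined on $A^{-1}A$, put
$$\phi[A]=[\phi(x^{-1}y)]_{x,y\in A}.$$
A function $\phi:S\to B(H)$ is *positive definite* if $\phi[A]\ge0$ for every finite clique $A$. The set $S$ has the *extension property* if, for every $H$, every such function extends to a positive definite function on $G$.

A *polynomial* is a finite sum $f=\sum_g f_g\,g$ with $f_g\in B(H)$. It is *positive* if $\pi(f)=\sum f_g\otimes\pi(g)\ge0$ for every unitary representation $\pi$. It is a *square* if
$$f=q^*q=\sum_{x,y}q_x^*q_y\,x^{-1}y,$$
where $q=\sum q_x\,x$ is a finite sum with coefficients in $B(H,E)$ for some Hilbert space $E$. Finite sums of squares are squares, by stacking the factors in a column. Given a finite generating set, the *degree* of a polynomial is the largest word length in its support.

### Previous results

Intervals in $\mathbb Z$ and $\mathbb R$ have the extension property; this goes back to Carathéodory, Fejér and Krein. Rudin [Ru] gave counterexamples in higher dimensions. Bakonyi and Nævdal [BN] solved Rudin's form of the scalar problem in $\mathbb Z^2$.

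Bakonyi and Timotin proved the extension property for balls in free groups [BT1]. They then proved it for chordal Cayley graphs of amenable groups [BT2, Theorem 2.1], and conjectured that chordality is necessary [BT2, Conjecture 2.4]. (The arXiv statement of the conjecture omits an evident "not".) See [KLTS] for a recent treatment through operator systems.

On the dual side, positive operator polynomials are squares on $\mathbb Z$ [Ro] and on free groups [Mc, BT1]. After [KLM, JKM], the most general result we know is that of Jindal, Klep, Levenson and McCullough [JKLM]. It covers free products of a free group with finite groups, and their direct products with a finite group. For general virtually free groups the scalar statement is known, without degree bounds; see [NT] and the discussion in [JKLM]. On $\mathbb Z^2$ the matrix statement holds and the operator statement fails; see [Dr] and its addendum, which deduces the failure from [Sc].

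### New results

**Theorem A.** *Let $S$ be a symmetric subset of an arbitrary group $G$.*

1. *If $\Gamma(G,S)$ has a chordless cycle of length $n\ge4$, then some finitely supported positive definite function $S\to M_n(\mathbb C)$ has no positive definite extension to $G$.*
2. *If $\Gamma(G,S)$ is chordal and has no infinite clique, then $S$ has the extension property.*
3. *If $G$ acts isometrically on an $\mathbb R$-tree, $Y$ is a nonempty open connected subset of the tree, and $S=\{g:gY\cap Y\neq\emptyset\}$, then $S$ has the extension property.*

Part 1 is the Bakonyi–Timotin conjecture. Its scalar analogue is false, by an example in [BT2]. Together with part 2 and [BT2], it shows that **the extension property is equivalent to chordality whenever $S$ is finite or $G$ is amenable**. Part 3 contains both Krein's theorem and the extension theorem of [BT1]. It applies to all amalgams and HNN extensions, acting on their Bass–Serre trees.

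The next theorem treats arbitrary finite supports. The case $m=1$ is Rudin's form of the problem.

**Theorem B.** *Let $A_1,\dots,A_m$ be nonempty finite subsets of a group $G$, and let $S=\bigcup_i A_i^{-1}A_i$. The following are equivalent.*

- **(a)** *Every $\phi:S\to B(H)$ with $\phi[A_i]\ge0$ for all $i$ extends to a positive definite function on $G$.*
- **(b)** *Every positive operator polynomial supported in $S$ equals $\sum_iq_i^*q_i$, with $q_i$ supported in $A_i$.*
- **(c)** *$\Gamma(G,S)$ is chordal, and each of its cliques lies in a left translate of some $A_i$.*

*The equivalence persists if (a) and (b) are restricted to finite-dimensional $H$.*

**Theorem C.** *For a finitely generated group $G$, with any fixed word length, the following are equivalent.*

1. *$G$ is virtually free.*
2. *Some finite symmetric generating set has the extension property.*
3. *Every finite subset of $G$ lies in a finite symmetric set with the extension property.*
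4. *Every positive operator polynomial on $G$ is a square.*
5. *There is an $r$ such that every positive matrix polynomial of degree at most one, of any size, equals $q^*q$ with $\deg q\le r$.*

*In that case one can take $\deg q\le C\deg f$ in (4), where $C$ depends only on $G$ and the word length. An arbitrary group satisfies (4) if and only if all its finitely generated subgroups are virtually free.*

Thus the operator Fejér–Riesz theorem holds on $SL_2(\mathbb Z)$ and $GL_2(\mathbb Z)$. It fails, already in degree one, on every infinite closed surface group and every infinite Kazhdan group.

The failure can be measured. For $r\geq1$, let $\varepsilon_G(r)$ be the infimum of those $\varepsilon\ge0$ with the following property: for every positive matrix polynomial $f$ with $\deg f\le1$ and $f_e=I$, we have $f+\varepsilon I=q^*q$ with $\deg q\le r$. This is the worst-case error, over all matrix sizes, of level $r$ of the sum-of-squares hierarchy.

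**Theorem D.** *Let $G$ be finitely generated.*

1. *$\varepsilon_G(r)=0$ for some $r$ if and only if $G$ is virtually free.*
2. *If $\varepsilon_G(r)=o(r^{-2})$, then $G$ is word hyperbolic.*
3. *For $G=\mathbb Z^d$, $d\ge2$, with the standard generators, $\varepsilon_G(r)\ge\pi^2/(512r^2)$.*

The last bound matches the dimension-free upper bound $O(r^{-2})$ of [Ba, Appendix A].

We do not settle whether chordality suffices when $G$ is non-amenable and $\Gamma(G,S)$ has infinite cliques, beyond Theorem A(3).

**Methods.** The counterexamples combine the cycle obstruction of matrix completion theory [GJSW] with a version of the usual transference from Schur multipliers to Fourier multipliers. The extensions are limits of the classical Markov, or maximum entropy, completions [GJSW, SK]; for free groups compare the central extension in [BT1]. A product formula shows that the limit is already invariant, so no averaging over $G$ is needed.

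We use two standard facts [Go, Chapter 4]. Every nonempty finite chordal graph has a vertex whose neighbours form a clique. The intersection graph of any family of subtrees of a simplicial tree is chordal.

## 2. Obstructions

We identify matrix polynomials with finitely supported matrix functions. For an $M_n$-valued polynomial $f$ and an $M_n$-valued function $\phi$ defined on its support, put
$$\langle f,\phi\rangle=\sum_g\sum_{a,b}(f_g)_{ab}\,\phi(g)_{ab}.$$

The squares $q^*q$ with $q$ supported in $A$ are exactly the polynomials
$$p_Q=\sum_{x,y\in A}Q(x,y)\,x^{-1}y$$
with $Q$ a positive semidefinite block matrix. We have $\langle p_Q,\phi\rangle=\operatorname{tr}(Q\,\phi[A]^{\mathsf T})$, where $\mathsf T$ is the full transpose. Hence
$$\phi[A]\ge0\iff\langle q^*q,\phi\rangle\ge0\ \text{ for all $q$ supported in $A$.}\tag{1}$$

If $\Phi:G\to M_n$ is positive definite, Naimark's theorem gives $\Phi(g)=V^*\pi(g)V$ for a unitary representation $\pi$. With $\zeta=\sum_b e_b\otimes Ve_b$ we get $\langle f,\Phi\rangle=(\pi(f)\zeta,\zeta)$. Hence
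$$f\text{ positive},\ \Phi\text{ positive definite on }G\ \Longrightarrow\ \langle f,\Phi\rangle\ge0.\tag{2}$$

Let $X\subset G$ be finite, and let $E_{xy}$ be the matrix units indexed by $X$. To a scalar matrix $k$ on $X\times X$ associate the matrix polynomial
$$\widehat k=\sum_{x,y\in X}k(x,y)\,E_{xy}\;x^{-1}y .$$

**Lemma 1.** *Let $M$ and $k$ be scalar matrices on $X\times X$.*

1. *$\langle\widehat M,\widehat k\rangle=\sum_{x,y}M(x,y)k(x,y)$.*
2. *If $M\ge0$, then $\widehat M$ is a positive polynomial.*
3. *If $A$ is finite and $k$ is positive semidefinite on $X\cap gA$ for every $g\in G$, then $\widehat k[A]\ge0$.*

*Proof.* Part 1 is immediate. For part 2, note that $\pi(\widehat M)=U^*(M\otimes I)U$, where $U=\sum_xE_{xx}\otimes\pi(x)$.

For part 3, index the rows and columns of $\widehat k[A]$ by $A\times X$. The entry at $((a,x),(b,y))$ is $k(x,y)$ if $x^{-1}y=a^{-1}b$, and zero otherwise. This condition says that $xa^{-1}=yb^{-1}$. Grouping the indices by $g=xa^{-1}$ exhibits $\widehat k[A]$ as the direct sum of the restrictions of $k$ to the sets $X\cap gA$. ∎

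**Lemma 2.** *Let $X=\{x_i:i\in\mathbb Z/n\}$ consist of $n$ distinct elements of $G$. Let $1\le p<n/2$ and*
$$L=\{x_{1-p},\dots,x_0\},\qquad L'=\{x_1,\dots,x_p\}.$$
*Let $\mathcal A$ be a family of finite subsets of $G$, invariant under left translation, such that*
$$\text{if } A\in\mathcal A\text{ meets both $L$ and $L'$, then }A\cap X\subset L\cup L'.\tag{3}$$
*Then there are a finitely supported $\phi:G\to M_n$ and a positive $M_n$-valued polynomial $f$ such that:*

- *$\phi[A]\ge0$ for every $A\in\mathcal A$;*
- *$f_e=I$, and $f$ is supported on $e$ and the elements $(x_i^{-1}x_{i+1})^{\pm1}$;*
- *$\langle f+\varepsilon I,\phi\rangle=n\,(1+\varepsilon-\sec(\pi/n))$ for every $\varepsilon$.*

*In particular, if $\varepsilon<\sec(\pi/n)-1$, then $f+\varepsilon I$ is not a sum of squares of polynomials supported in members of $\mathcal A$.*

*Proof.* Let $k(x,y)=-1$ if one of $x,y$ is in $L$ and the other is in $L'$. Let $k(x,y)=1$ otherwise.

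Take $A\in\mathcal A$. If $A$ misses $L$ or $L'$, then $k$ is identically $1$ on $A\cap X$. Otherwise, by (3), $k(x,y)=s(x)s(y)$ on $A\cap X$, where $s=1$ on $L$ and $s=-1$ on $L'$. By Lemma 1, $\phi=\widehat k$ satisfies $\phi[A]\ge0$ for every $A\in\mathcal A$.

Let $W$ agree with $k$ on consecutive pairs of the cycle and vanish elsewhere. Since $2p<n$, the only negative edge is $x_0x_1$. So $W$ is the adjacency matrix of the cycle with antiperiodic boundary condition, and its eigenvalues are $2\cos((2j+1)\pi/n)$. Therefore
$$M=I-\frac{W}{2\cos(\pi/n)}\ge0.$$
Put $f=\widehat M$. Since $\sum W(x,y)k(x,y)=2n$, Lemma 1 gives the stated properties. The last assertion follows from (1). ∎

**Proof of Theorem A(1).** Let $X$ be a chordless cycle of length $n\ge4$. Take $p=1$, and let $\mathcal A$ be the family of finite cliques. A clique containing $x_0$ and $x_1$ contains no other vertex of $X$, so (3) holds.

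Take $\phi$ and $f$ from Lemma 2. Then $\phi|_S$ is positive definite, $f$ is positive and supported in $S$, and $\langle f,\phi\rangle<0$. By (2), $\phi|_S$ has no positive definite extension. ∎

## 3. Extension without amenability

Fix a positive definite $\phi:S\to B(H)$. Write $\Gamma=\Gamma(G,S)$, and put $k(x,y)=\phi(x^{-1}y)$ when $x^{-1}y\in S$. We seek a positive semidefinite kernel $K$ on $G\times G$ that extends $k$ and satisfies $K(gx,gy)=K(x,y)$. Then $\Phi(g)=K(e,g)$ is the required extension.

### Chains

For each clique $C$, possibly empty or infinite, the Kolmogorov decomposition gives a Hilbert space $\mathcal H_C$ and operators $V_c:H\to\mathcal H_C$, $c\in C$. They satisfy $V_c^*V_d=k(c,d)$, and their ranges span a dense subspace. If $C\cup D$ is a clique, both $\mathcal H_C$ and $\mathcal H_D$ are subspaces of $\mathcal H_{C\cup D}$. Let $T(C,D):\mathcal H_D\to\mathcal H_C$ be the restriction of the orthogonal projection.

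A *chain* from $x$ to $y$ is a sequence $\mathbf D=(D_0,\dots,D_m)$ with $D_0=\{x\}$ and $D_m=\{y\}$, in which every $D_{j-1}\cup D_j$ is a clique. Its *value* is
$$k[\mathbf D]=V_x^*\,T(D_0,D_1)\,T(D_1,D_2)\cdots T(D_{m-1},D_m)\,V_y .$$
This operator has norm at most $\|\phi(e)\|$. Since $k$ is invariant,
$$k[g\mathbf D]=k[\mathbf D].\tag{4}$$

For finite $F\ni x,y$, write $\mathbf D\cap F=(D_j\cap F)_j$. The operator $T(C\cap F,D\cap F)$ is the compression of $T(C,D)$ to the corresponding subspaces. The projections of $\mathcal H_C$ onto $\mathcal H_{C\cap F}$ tend strongly to the identity as $F\uparrow G$. Therefore
$$k[\mathbf D\cap F]\to k[\mathbf D]\quad\text{strongly as }F\uparrow G.\tag{5}$$

A chain is *separating* if, for $1\le j<m$, every path from a vertex of $D_{j-1}$ to $y$ meets $D_j$. Paths of length zero are included. The same definitions apply in any subgraph of $\Gamma$, using its own cliques and paths.

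**Lemma 3.** *Let $\Delta$ be a finite chordal subgraph of $\Gamma$, not necessarily induced. There is a positive semidefinite kernel $K_\Delta$ on its vertex set that agrees with $k$ on the diagonal and on the edges of $\Delta$. Moreover, it can be chosen so that $K_\Delta(x,y)=k[\mathbf D]$ for every separating chain $\mathbf D$ from $x$ to $y$ in $\Delta$.*

*Proof.* We construct operators $V_x:H\to\mathcal K$, $x\in\Delta$, with $V_x^*V_y=k(x,y)$ for equal or adjacent $x,y$. For a clique $D$ of $\Delta$, we identify $\mathcal H_D$ with the closed span of the ranges of the $V_d$, $d\in D$. Let $P_D$ be the projection onto it. We also require the Markov property:
$$V_a^*(I-P_D)V_b=0\quad\text{if $D$ is a clique and $a,b$ lie in different components of $\Delta-D$.}\tag{6}$$

Use induction on the number of vertices. Choose $v$ whose set of neighbours $N$ is a clique, and let $\mathcal K'$ be the space constructed for $\Delta-v$. Write $\mathcal H_{N\cup\{v\}}=\mathcal H_N\oplus\mathcal R$, and regard it as a subspace of $\mathcal K=\mathcal K'\oplus\mathcal R$. This defines $V_v$ with the required inner products. We check (6).

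*Case $v\notin D$.* If $a,b\neq v$, the inductive hypothesis applies. Otherwise we may assume $a=v$, by taking adjoints. Each vertex of $N$ lies in $D$ or in the component of $v$. By induction, the range of $(I-P_D)V_b$ is orthogonal to $\mathcal H_N$. This range lies in $\mathcal K'$, so it is also orthogonal to $\mathcal R$. Hence it is orthogonal to the range of $V_v$.

*Case $v\in D$.* Put $D'=D\setminus\{v\}$, so that $\Delta-D=(\Delta-v)-D'$. The clique $N\setminus D'$ meets at most one component of this graph. We may assume that it misses the component of $b$. By induction, the range of $(I-P_{D'})V_b$ is orthogonal to $\mathcal H_N\oplus\mathcal R$, which contains $\mathcal H_D$. Thus $P_DV_b=P_{D'}V_b$, and (6) follows from the inductive hypothesis for $D'$.

Set $K_\Delta(x,y)=V_x^*V_y$. Consider a separating chain from $x$ to $y$, an index $1\le j<m$, and $a\in D_{j-1}$. Either $a\in D_j$, or $y\in D_j$, or $a$ and $y$ lie in different components of $\Delta-D_j$. In each case $V_a^*(I-P_{D_j})V_y=0$. So $P_{D_{j-1}}V_y=P_{D_{j-1}}P_{D_j}V_y$. Iterating,
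$$V_x^*V_y=V_x^*P_{D_1}\cdots P_{D_{m-1}}V_y=k[\mathbf D].\qquad∎$$

**Lemma 4.** *In a chordal graph without infinite cliques, any two vertices $x,y$ are joined by a separating chain.*

*Proof.* For a vertex set $Z$, let $\partial Z$ be the set of vertices outside $Z$ that have a neighbour in $Z$. We first prove a standard fact:

*If $Z$ is nonempty and connected, and $D\subset\partial Z$ is a finite clique, then some vertex of $Z$ is adjacent to all of $D$.*

This is trivial for $D=\emptyset$. Otherwise fix $d\in D$, and by induction choose $u_0\in Z$ adjacent to all of $D\setminus\{d\}$. Take a shortest path $u_0,\dots,u_l,d$ with all $u_i\in Z$. For $d'\in D\setminus\{d\}$, let $i$ be the largest index with $u_i$ adjacent to $d'$. If $i<l$, then $d',u_i,\dots,u_l,d$ is a chordless cycle of length at least four. So $i=l$, and $u_l$ is the required vertex.

If $x=y$, take the chain $(\{x\},\{x\})$. Otherwise put $D_0=\{x\}$. Let $Z_1$ be the component of $y$ after deleting $x$, and put $D_1=\partial Z_1\subset\{x\}$.

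Suppose $Z_j\ni y$ is connected and $D_j=\partial Z_j$ is a clique. Choose $z_j\in Z_j$ adjacent to all of $D_j$. If $z_j=y$, put $D_{j+1}=\{y\}$ and stop. Otherwise let $Z_{j+1}$ be the component of $y$ in $Z_j\setminus\{z_j\}$. Then $D_{j+1}=\partial Z_{j+1}$ lies in the clique $D_j\cup\{z_j\}$.

Since $D_{j-1}$ is disjoint from $Z_j$, every path from $D_{j-1}$ to $y$ meets $D_j$. So we obtain a separating chain if the process stops.

Suppose it does not stop, and let $Z$ be the component of $y$ in $\bigcap_jZ_j$. A vertex of $\partial Z$ lies outside $\bigcap_j Z_j$, so it belongs to $D_j$ for all large $j$. Thus $\partial Z$ is a clique. It is therefore finite, and contained in some $D_j$. Now $Z_j$ is connected, contains $y$ and avoids $\partial Z$. Hence $Z_j\subset Z\subset Z_{j+1}$, contradicting $z_j\notin Z_{j+1}$. ∎

**Proof of Theorem A(2).** For finite $F\subset G$, let $K_F$ be the kernel of Lemma 3 for the subgraph induced on $F$. Given $x,y$, choose a separating chain $\mathbf D$ from $x$ to $y$ by Lemma 4. If $x,y\in F$, then $\mathbf D\cap F$ is separating in the induced subgraph. By (5), the limit
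$$K(x,y):=\lim_{F\uparrow G}K_F(x,y)=k[\mathbf D]$$
exists. The kernel $K$ is positive semidefinite and extends $k$. The formula holds for every separating chain from $x$ to $y$, and $g\mathbf D$ is a separating chain from $gx$ to $gy$. So (4) gives $K(gx,gy)=K(x,y)$. ∎

### Real trees

Here finite separating chains need not exist. We create them by cutting the tree at the points of a Poisson process, whose law is invariant. Cluster points below are taken in the pointwise weak operator topology. They exist because all kernels involved are bounded by $\|\phi(e)\|$.

**Proof of Theorem A(3).** We may assume that $G$ is countable. Indeed, given the countable case, we solve the problem on each finitely generated subgroup, extend by zero to $G$, and take a cluster point.

Fix $o\in Y$. Let $Y'\subset Y$ be the convex hull of a finite subset of $Y$ containing $o$. The sets $S'=\{g:gY'\cap Y'\ne\emptyset\}$ increase to $S$ as $Y'$ grows. So it suffices to find a positive definite function on $G$ that agrees with $\phi$ on $S'$.

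*Construction.* Since $Y'$ is compact, its $\delta$-neighbourhood lies in $Y$ for some $\delta>0$. For a point $t$ of the tree put
$$D(t)=\{g:t\in gY'\}.$$
If $d(t,t')<\delta$, then $t\in gY$ for every $g\in D(t)\cup D(t')$, so this union is a clique.

Let $x,y\in G$, and let $\Pi=\{t_1,\dots,t_m\}$ be a finite subset of the segment $[xo,yo]$, listed in order. If $\Pi$ cuts the segment into pieces of length less than $\delta$, then
$$\mathbf D=(\{x\},D(t_1),\dots,D(t_m),\{y\})\tag{7}$$
is a chain, because $x\in D(xo)$ and $y\in D(yo)$. In that case put $K^\Pi(x,y)=k[\mathbf D]$. Otherwise put $K^\Pi(x,y)=0$.

Let $K_\lambda(x,y)$ be the weak expectation of $K^\Pi(x,y)$, where $\Pi$ is a Poisson process of rate $\lambda$ on $[xo,yo]$. Measurability follows from (5), since $G$ is countable and $t\mapsto D(t)\cap F$ is a step function for finite $F$. The action is isometric and $D(gt)=gD(t)$. So (4) shows that $K_\lambda$ is invariant. Let $K$ be a cluster point of $K_\lambda$ as $\lambda\to\infty$; it is also invariant.

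*Positivity.* Fix a finite set $F_0\subset G$, and let $T_0$ be the convex hull of $F_0o$. Take a single Poisson process $\Pi$ of rate $\lambda$ on the finite tree $T_0$. Use its restrictions to define $K^\Pi(x,y)$ for all $x,y\in F_0$.

With probability tending to one, $\Pi$ avoids $F_0o$ and the branch points of $T_0$, and every component of $T_0\setminus\Pi$ has diameter less than $\delta$. Assume this event occurs. The closures of the components are then the vertices of a finite simplicial tree, whose edges are the points of $\Pi$.

For $g\in G$, the closures that meet $gY'$ form a subtree $\tau_g$, possibly empty. It contains the edge $t$ exactly when $g\in D(t)$. For finite $F\supset F_0$, let $\Delta$ be the intersection graph of $(\tau_g)_{g\in F}$. This graph is chordal. It is a subgraph of $\Gamma$, because a closure that meets $gY'$ lies in $gY$.

For $x,y\in F_0$, the chain (7), intersected with $F$, is a separating chain in $\Delta$. To see this, let $U_0,\dots,U_m$ be the closures met along $[xo,yo]$. We have $U_j\in\tau_g$ for all $g\in D_j\cup D_{j+1}$, which gives the clique condition. Along a path from $D_{j-1}$ to $y$, the union of the subtrees $\tau_g$ is connected and contains $U_{j-1}$ and $U_m$. So one of these subtrees contains the edge $t_j$.

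By Lemma 3 and (5), $K^\Pi$ is the limit of the kernels $K_\Delta$ on $F_0\times F_0$ as $F\uparrow G$. It is therefore positive semidefinite there. The excluded event has probability tending to zero, so $K$ is positive semidefinite.

*Agreement with $\phi$.* Suppose $x,y\in F_0$ and $xY'\cap yY'\ne\emptyset$. These two closed subtrees cover $[xo,yo]$, so they meet on that segment. Thus $x,y$ are equal or adjacent in $\Delta$, and $K^\Pi(x,y)=k(x,y)$ on the event above. Hence $K(x,y)=k(x,y)$. ∎

## 4. Proof of Theorem B

**(c) ⇒ (a).** Every clique lies in a translate of some $A_i$, so $\phi$ is positive definite on $S$. All cliques are finite, and Theorem A(2) applies.

**(a) for matrices ⇒ (b).** This is the standard duality argument; compare [Ru, BT1, KLTS].

First let $H=\mathbb C^n$. Let $\mathcal V$ be the real vector space of polynomials supported in $S$ with $f_{g^{-1}}=f_g^*$. It contains all positive polynomials supported in $S$, and $\langle\cdot,\cdot\rangle$ is a nondegenerate real bilinear form on it. Consider the cone
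$$\Sigma=\Big\{\sum_i p_{Q_i}:\ Q_i\ge0\text{ indexed by }A_i\Big\}\subset\mathcal V .$$
The coefficient of $e$ in $\sum_i p_{Q_i}$ is $\sum_i\sum_xQ_i(x,x)$. This bounds every $Q_i$, so $\Sigma$ is closed.

Suppose a positive $f\in\mathcal V$ lies outside $\Sigma$. Then some $\phi\in\mathcal V$ is nonnegative on $\Sigma$ and satisfies $\langle f,\phi\rangle<0$. By (1), $\phi[A_i]\ge0$ for all $i$. By (a), $\phi$ extends, which contradicts (2).

For general $H$, apply this to $PfP$ for each finite-rank projection $P$. We obtain $PfP=\sum_i p_{Q_i^P}$, with $Q_i^P\ge0$ and $\|Q_i^P\|\le|A_i|\,\|f_e\|$. A weak cluster point as $P\uparrow I$ gives $f=\sum_i p_{Q_i}$ with $Q_i\ge0$. The block columns of $Q_i^{1/2}$ are the coefficients of $q_i$; they lie in $B(H,H^{A_i})$.

**(b) for matrices ⇒ (c).** Each $A_i$ is a clique. If there is a chordless cycle, the polynomial $f$ from the proof of Theorem A(1) violates (b), by Lemma 2.

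Suppose some clique lies in no translate of any $A_i$. Take a minimal such clique $X$, and put $n=|X|$. Let $J$ be the all-ones matrix on $X$, and let $k=(n-1)I-J$. The matrix $k$ is positive semidefinite on every proper subset of $X$. By Lemma 1, $\widehat k[A_i]\ge0$ for all $i$. The polynomial $\widehat J$ is positive and supported in $X^{-1}X\subset S$, but
$$\langle\widehat J,\widehat k\rangle=n(n-1)-n^2<0.$$
By (1), this violates (b). ∎

## 5. Proofs of Theorems C and D

We use the following theorem of geometric group theory, as collected in [Ca, Theorem 2.8]. The last condition is due to Manning [Ma, Theorem 4.6]. For a finitely generated group $G$ and any Cayley graph of a finite generating set, viewed as a geodesic space, these are equivalent:

- $G$ is virtually free.
- $G$ acts cocompactly, with finite stabilizers, on a locally finite simplicial tree.
- There is $\beta>0$ such that any two points of the Cayley graph have a midpoint $m$ for which every path joining them comes within distance less than $\beta$ of $m$.

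**Lemma 5.** *Suppose $G$ is finitely generated and not virtually free. For every word length and every $r\ge1$, there are $\varepsilon>0$ and a positive matrix polynomial $f^{(r)}$ with the following properties. It has degree one and constant term $I$, and its coefficients have norm at most one. For $0\le\eta\le\varepsilon$, the polynomial $f^{(r)}+\eta I$ is not of the form $q^*q$ with $\deg q\le r$.*

*Proof.* Put $R=2r$. Manning's condition fails for $\beta=2R+3$. So there is a geodesic whose endpoints are joined by a path staying at distance at least $2R+3$ from its midpoint. Choose a vertex $x_0$ of the geodesic within distance one of the midpoint. Let $x_{-2R-1},\dots,x_{2R+1}$ be the consecutive vertices of the geodesic around $x_0$.

The path, together with the two outer parts of the geodesic, joins $x_{2R+1}$ to $x_{-2R-1}$ and stays at distance greater than $2R$ from $x_0$. Removing loops, we obtain a simple cycle $X$ of the Cayley graph. Its vertices within distance $2R$ of $x_0$ are exactly $x_{-2R},\dots,x_{2R}$.

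We check (3) for $p=R$ and the family $\mathcal A$ of all sets of diameter at most $R$. Suppose $A\in\mathcal A$ contains $x_i$ and $x_j$, with $1-R\le i\le0<j\le R$. Every point of $A\cap X$ is within $2R$ of $x_0$, so it equals $x_l$ for some $|l|\le2R$. These vertices lie on a geodesic, so
$$1-R\le j-R\le l\le i+R\le R.$$
This is (3).

The ball of radius $r$ belongs to $\mathcal A$, so Lemma 2 provides $f^{(r)}$. Each of its coefficients has at most one nonzero entry in each row and column, and these entries have modulus at most one. This gives the norm bound. ∎

**Proof of Theorem C.** Assume (1), and let $G$ act on a tree as above. Fix a vertex $o$. For integers $\rho\ge1$, the sets
$$S_\rho=\{g:d(o,go)\le2\rho\}$$
are finite and symmetric, and they exhaust $G$. The graph $\Gamma(G,S_\rho)$ is the intersection graph of the balls of radius $\rho$ about the points $go$, so it is chordal. (The existence of chordal Cayley graphs for these groups is known [DW, Theorem 5.13].) Theorem A(2) gives (3), and (3) implies (2).

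Let $S$ be any finite symmetric set with the extension property. Apply Theorem B, taking as the $A_i$ all cliques that contain $e$. These are subsets of $S$, and every clique is contained in a translate of one of them. We obtain:
$$\text{every positive polynomial supported in $S$ is $q^*q$ with $q$ supported in $S$.}\tag{8}$$
Thus (3) implies (4) and (5). Also, (2) implies (5) for the word length of the generating set in (2).

By Lemma 5, condition (5) for any one word length implies (1). It remains to show that (4) implies (1). If $G$ is not virtually free, then $f=\bigoplus_{r\ge1}f^{(r)}$ is a positive polynomial of degree one with bounded coefficients. Suppose $f=q^*q$, and choose $r\ge\max(1,\deg q)$. Compressing to the $r$-th summand contradicts Lemma 5.

For the degree bound, note that $g\mapsto go$ is a quasi-isometry. So there are integers $c,C$ such that, for all $d\ge1$, the set $S_{cd}$ contains the word ball of radius $d$ and lies in the word ball of radius $Cd$. Now apply (8). In degree zero take $q=f_e^{1/2}$.

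Finally, let $G$ be arbitrary, and let $f$ be supported in a finitely generated subgroup $G_0$. By restriction and induction of representations, $f$ is positive on $G$ exactly when it is positive on $G_0$. Suppose $f=q^*q$ on $G$. Write $q=\sum_jt_jq_j$, where the $q_j$ are supported in $G_0$ and the cosets $t_jG_0$ are distinct. The cross terms of $q^*q$ are supported outside $G_0$, so $f=\sum_jq_j^*q_j$. Hence (4) holds for $G$ exactly when it holds for every finitely generated subgroup. ∎

**Proof of Theorem D.** Part 1 follows from Theorem C and Lemma 5.

Call a simple cycle in the Cayley graph *$\kappa$-bi-Lipschitz* if the distance along it between any two vertices is at most $\kappa$ times their word distance. We claim that, for an integer $\kappa\geq1$, such a cycle $X$ of length $n\ge8\kappa r$ forces
$$\varepsilon_G(r)\ge\sec(\pi/n)-1\ge\frac{\pi^2}{2n^2}.\tag{9}$$

Take $p=2\kappa r$, so that $n\ge4p$. Let $\mathcal A$ be the family of balls of radius $r$. For $A\in\mathcal A$, the set $A\cap X$ has diameter at most $p$ along the cycle. Suppose it contains $x_i$ and $x_j$, with $1-p\le i\le0<j\le p$. Since $j-i<n/2$, we have $j-i\le p$.

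Any point of $A\cap X$ can be written as $x_l$ with $|l-i|\le p$. Then $|l-j|\le2p\le n/2$. So $|l-j|$ is the distance from $x_l$ to $x_j$ along the cycle, and is at most $p$. Thus $j-p\le l\le i+p$, which gives (3). Lemma 2 now proves (9).

Hume and Mackay [HM] proved that a connected graph which is not hyperbolic contains arbitrarily long $18$-bi-Lipschitz cycles. For such a cycle of length $n\ge144$, take $r=\lfloor n/144\rfloor$. Then $n\le288r$, so (9) gives $\limsup_r r^2\varepsilon_G(r)>0$. This proves part 2.

In $\mathbb Z^d$, the boundary of a coordinate square of side $4r$ is a $2$-bi-Lipschitz cycle of length $16r$. So (9) gives part 3. ∎

### Two complements

*Finite-dimensional representations suffice.* Let $G$ have a free subgroup $F$ of finite index, and suppose $\pi(f)\ge0$ for every finite-dimensional $\pi$. There is an operator polynomial $\tilde f$ on $F$ with $(\operatorname{Ind}_F^G\sigma)(f)=\sigma(\tilde f)$ for every representation $\sigma$ of $F$. So $\sigma(\tilde f)\ge0$ for all finite-dimensional $\sigma$. These representations separate $C^*(F)$ [Ch], so $\tilde f$ is positive. Every representation $\pi$ of $G$ is contained in $\operatorname{Ind}_F^G(\pi|_F)$, so $f$ is positive.

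*Sharp degrees.* Let $G=F_l*G_1*\dots*G_s$ with the $G_i$ finite. Take as generators a free basis of $F_l$ and all elements of the $G_i$. Replace each maximal clique of the Cayley graph by a star with legs of length $1/2$. This embeds $G$ isometrically in a tree. Hence $\Gamma(G,B_{2d})$ is chordal, where $B_d$ denotes the word ball of radius $d$.

A subset of $G$ of diameter $m\le2d$ lies within $m/2$ of the midpoint of a diametral pair. That midpoint belongs to $G$ if $m$ is even, and is at distance $1/2$ from $G$ if $m$ is odd. So every clique of $\Gamma(G,B_{2d})$ lies in a translate of $B_d$. Theorem B with $A_1=B_d$ therefore recovers the sharp half-degree theorem [JKLM, Corollary 1.2].

## References

- [Ba] F. Bach, *Sum-of-squares relaxations for polynomial min-max problems over simple sets*, arXiv:2306.14607.
- [BN] M. Bakonyi, G. Nævdal, *The finite subsets of $\mathbb Z^2$ having the extension property*, J. London Math. Soc. 62 (2000).
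- [BT1] M. Bakonyi, D. Timotin, *Extensions of positive definite functions on free groups*, J. Funct. Anal. 246 (2007).
- [BT2] M. Bakonyi, D. Timotin, *Extensions of positive definite functions on amenable groups*, Canad. Math. Bull. 54 (2011); arXiv:0808.1273.
- [Ca] C. Cashen, *A geometric proof of the structure theorem for cyclic splittings of free groups*, arXiv:1208.3652.
- [Ch] M.-D. Choi, *The full C\*-algebra of the free group on two generators*, Pacific J. Math. 87 (1980).
- [Dr] M. Dritschel, *Factoring non-negative operator valued trigonometric polynomials in two variables*, arXiv:1811.06005. See also the addendum, arXiv:2608.23073.
- [DW] V. Diekert, A. Weiß, *Context-free groups and Bass–Serre theory*, arXiv:1307.8297.
- [GJSW] R. Grone, C. Johnson, E. Sá, H. Wolkowicz, *Positive definite completions of partial Hermitian matrices*, Linear Algebra Appl. 58 (1984).
- [Go] M. Golumbic, *Algorithmic Graph Theory and Perfect Graphs*, Academic Press, 1980.
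- [HM] D. Hume, J. Mackay, *Poorly connected groups*, Proc. Amer. Math. Soc. 148 (2020).
- [JKLM] A. Jindal, I. Klep, J. Levenson, S. McCullough, *Fejér–Riesz factorization for free products*, arXiv:2611.08554.
- [JKM] A. Jindal, I. Klep, S. McCullough, *Operator-valued Positivstellensätze on matrix convex sets and free products of finite abelian groups*, arXiv:2604.27062.
- [KLM] I. Klep, J. Levenson, S. McCullough, *Fejér–Riesz factorization for positive noncommutative trigonometric polynomials*, arXiv:2511.09267.
- [KLTS] E. Kakariadis, M. Leimbach, I. Todorov, W. van Suijlekom, *Operator systems and positive extensions over discrete groups*, arXiv:2603.29958.
- [Ma] J. Manning, *Geometry of pseudocharacters*, Geom. Topol. 9 (2005).
- [Mc] S. McCullough, *Factorization of operator-valued polynomials in several non-commuting variables*, Linear Algebra Appl. 326 (2001).
- [NT] T. Netzer, A. Thom, *Real closed separation theorems and applications to group algebras*, Pacific J. Math. 263 (2013).
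- [Ro] M. Rosenblum, *Vectorial Toeplitz operators and the Fejér–Riesz theorem*, J. Math. Anal. Appl. 23 (1968).
- [Ru] W. Rudin, *The extension problem for positive-definite functions*, Illinois J. Math. 7 (1963).
- [Sc] C. Scheiderer, *Non-existence of degree bounds for weighted sums of squares representations*, J. Complexity 21 (2005).
- [SK] T. Speed, H. Kiiveri, *Gaussian Markov distributions over finite graphs*, Ann. Statist. 14 (1986).
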